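\documentclass[11pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\calC}{\mathfrak{C}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dv}{div}

\title{Gonality and Clifford index of metrized complexes}
\author{Claude}
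\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the gonality of a metrized complex is bounded by a linear function of its Clifford index. There is an absolute constant $A$ such that, in every genus $g$, a divisor of degree $2r+c$ and rank $r$ with $0<r<g-1-c$ forces a divisor of rank $1$ and degree at most $Ac+2$. Clifford's theorem for metrized complexes is the case $c=0$. We also give a bound with small constants in terms of $c$ and the treewidth of the underlying graph.
\end{abstract}
\maketitle

\section{Introduction}
Let $D$ be a divisor of rank $r$ and degree $2r+c$ on a smooth curve of genus $g$, and suppose that both $D$ and $K-D$ have positive rank, that is, $0<r<g-1-c$. By Clifford's theorem $c\geq 0$, and $c=0$ forces the curve to be hyperelliptic \cite[Chapter III]{ACGH}. Coppens and Martens extended the second assertion to every $c$: a complex curve with such a divisor has gonality at most $c+3$ \cite{CM}. Their proof rests on enumerative formulas for secant planes.

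The same questions can be asked for the divisor theory of graphs \cite{BN}, and for the metrized complexes of Amini and Baker \cite{AB}, which include both curves and metric graphs. The case $c=0$ was settled by Coppens for metric graphs \cite{Cop1} and by Len for metrized complexes \cite{Len}. For $c>0$ the analogy with curves is less close, and already the classification of linear systems with $c=1$ fails for graphs \cite{Cop2}. Whether the Coppens--Martens inequality holds for graphs is recorded as an open question in \cite{Cop3}, where the bound $c+2$ is proved for chains of cycles. Related questions on gonality sequences appear in \cite{FJKO}, and a different refinement of Clifford's theorem, through Brill--Noether ranks, is studied in \cite{CZ}.

Our main result extends Len's theorem to every $c$, with no condition on the genus, the graph or the components.

\begin{theorem*}[\ref{mainTheorem}]
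There is an absolute constant $A$ with the following property. If a metrized complex $\calC$ of genus $g$ has a divisor of degree $2r+c$ and rank $r$, where $0<r<g-1-c$, then $\calC$ has a divisor of rank $1$ and degree at most $Ac+2$.
\end{theorem*}

The least $c$ that occurs in this way, when there is one, is the \emph{Clifford index} $\Cliff(\calC)$. The least degree of a divisor of positive rank is the \emph{gonality} $\gon(\calC)$. Riemann--Roch and the theorem give
$$
\Cliff(\calC)+2\leq\gon(\calC)\leq A\cdot\Cliff(\calC)+2,
$$
so the linear dependence on $c$ is optimal. We know of no earlier linear bound, even for metric graphs. We do not obtain the bound $c+3$, and our constant is very large: the proof gives $A=2^{140}$. The loss comes from an estimate for the treewidth of the underlying graph. In terms of that invariant the constants are small.

\begin{theorem*}[\ref{gonTw}]
In the same situation, let $k-1$ be the treewidth of the underlying graph. Then $\gon(\calC)\leq 8c+13k$. If $\calC$ is a metric graph, then $\gon(\calC)\leq 3c+6k$.
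\end{theorem*}

As in \cite{Cop1, Len}, we study representatives that pass through many general points. When $c>0$, these can no longer be read off from a single canonical divisor, and we use tropical convexity instead. The following special case shows the idea.

\begin{example}
Let $\Gamma$ be the union of two metric graphs $\Gamma_1,\Gamma_2$ of genus at least $r-1$ that meet at one point, and let $D$ have degree $2r+c$ and rank $r$. Fix general points on $r-1$ edges of $\Gamma_2$ whose removal leaves $\Gamma_2$ connected. By Lemma \ref{general} below, an effective representative of $D$ through these points has at least $2r-2$ chips inside the edges of $\Gamma_2$. At most $c+2$ chips are left for $\Gamma_1$, and one of them can be placed anywhere. Chips move independently on the two sides, so $\gon(\Gamma_1)\leq c+2$. The same holds for $\Gamma_2$, and therefore $\gon(\Gamma)\leq 2c+4$.
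\end{example}

In general the pieces meet at several points. We use the tropical Helly theorem to decouple them, at a cost proportional to the number of those points. It then remains to show that a graph with such a divisor, and with $r$ large compared to $c$, can be cut at $O(c)$ points. Here the difficulty is that the general points may occupy half of the cycles, so they must be placed without destroying the connectivity that we wish to detect. We do this with the restricted invertibility theorem of Bourgain and Tzafriri.

\section{Preliminaries}\label{sec:preliminaries}
We follow the conventions of \cite{AB}, over an algebraically closed field of any characteristic. A metrized complex $\calC$ consists of a metric graph $\Gamma$, a model $G$ of $\Gamma$, and a smooth curve $C_v$ of genus $g_v$ at each vertex. The curves are called \emph{components}, and the points where edges are attached are called \emph{nodes}. The genus is $g=b_1(G)+\sum g_v$. Metric graphs are the complexes whose components are all rational.

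For a curve $C$, let $\gon_a(C)$ be the least degree of a divisor of rank at least $a$. It is strictly increasing in $a$, and the theorems of Clifford and Riemann--Roch give
\begin{equation}\label{curveClifford}
\gon_a(C)\geq a+\min(a,g(C)).
\end{equation}

A \emph{function} on $\Gamma$ is always continuous and piecewise linear with integer slopes. We regard it as a rational function on $\calC$ that is constant on each component. Thus $\dv(f)$ records the sum of the outgoing slopes at each interior point of an edge, and the outgoing slope at each node.

\begin{definition}
Fix a divisor $\calD$ on $\calC$, and write $\calD_f=\calD+\dv(f)$. For $x\in\Gamma$, let $d_x(f)$ be the degree of the part of $\calD_f$ over $x$. The \emph{local rank} $r_x(f)$ of $\calD_f$ at $x$ is the rank of that part on $C_x$ if $x$ is a vertex, and is $d_x(f)$ otherwise. For an effective divisor $E$ on $\Gamma$, set
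$$
R(E)=\{f \mid r_x(f)\geq E(x)\text{ for all }x\in\Gamma\}.
$$
A set of functions, or a subset of $\RR^k$, is \emph{convex} if it is closed under taking maxima and adding constants.
\end{definition}

The slopes of the functions in $R(0)$ are bounded \cite{HMY}. The next lemma is known (cf. \cite[Section 2]{Len}), and we recall the argument.

\begin{lemma}\label{localRank}
The divisor $\calD$ has rank at least $r$ if and only if $R(E)$ is nonempty for every effective divisor $E$ of degree $r$ on $\Gamma$.
\end{lemma}
\begin{proof}
The condition is clearly sufficient. Conversely, the effective divisors on $\calC$ that lie over $E$ form the irreducible variety $\prod_v\operatorname{Sym}^{E(v)}C_v$. For $f\in R(0)$, consider those that are contained in $\calD_f$ after a linear equivalence on each component. They form a closed subset, and only finitely many such subsets occur because slopes are bounded. If $\calD$ has rank at least $r$, these subsets cover the variety. One of them is then the whole variety, and the corresponding $f$ lies in $R(E)$.
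\end{proof}

In particular, ranks do not change if we subdivide an edge and put a rational component at the new vertex. From now on $G$ is simple and $\calD$ is supported over its vertices.

\begin{lemma}\label{convex}
The set $R(E)$ is convex, and it is compact modulo constants.
\end{lemma}
\begin{proof}
If $f(x)\geq f'(x)$, then every outgoing slope of $\max(f,f')$ at $x$ is at least the corresponding slope of $f$. Hence $r_x(\max(f,f'))\geq r_x(f)$, which proves convexity.

For compactness, subdivide so that $E$ is supported on vertices. By Arzel\`a--Ascoli it suffices to show that a uniform limit $f$ of functions $f_n\in R(E)$ lies in $R(E)$. On each edge, $f_n$ is a maximum of affine functions with slopes in a fixed finite set of integers, so the same is true of $f$. The outgoing slope of $f_n$ at a vertex is at most its average slope over any initial segment of the edge. For large $n$ it is therefore at most the outgoing slope of $f$, and so $r_v(f)\geq r_v(f_n)$.
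\end{proof}

We need the tropical Helly theorem (see \cite{GM} and the references there) in the following homogeneous form.

\begin{lemma}\label{Helly}
Consider a family of convex subsets of $\RR^k$ that are compact modulo constants. If any $k$ of them have a common point, then all of them do.
\end{lemma}
\begin{proof}
By compactness and induction, we may assume that the family is $U_1,\ldots,U_m$ with $m>k$, and that there are points $u_i\in\bigcap_{j\neq i}U_j$. Over the domain $\QQ[q^{\RR}]$, the vectors $(q^{u_i(1)},\ldots,q^{u_i(k)})$ satisfy a nontrivial linear relation. Let $I$ index its nonzero coefficients, and let $\lambda_i$ be the top exponent of the $i$th one. In every coordinate, the maximum $u=\max_{i\in I}(\lambda_i+u_i)$ is attained at least twice. So any one index may be omitted from this maximum, and $u$ lies in every $U_j$.
\end{proof}

For a subgraph $B$ of $G$ and a set $\tau$ of edges, let $\rk_B(\tau)=b_1(B)-b_1(B\setminus\tau)$. This is the rank of the coordinates indexed by $\tau$, viewed as linear forms on the cycle space $H_1(B,\QQ)$. It can only grow with $B$, and it is at most the number of edges of $\tau$ in $B$. A set $\sigma$ of edges of $B$ is \emph{independent in $B$} if $\rk_B(\sigma)=|\sigma|$. There are independent sets of every size up to $b_1(B)$.

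Identify each edge $e$ with an interval $[0,\ell_e]$, and let $\Lambda\subset\RR$ be the $\QQ$-span of the edge lengths. A \emph{general divisor on $\sigma$} is a divisor $P=\sum_{e\in\sigma}p_e$ such that the numbers $p_e\in(0,\ell_e)$ are linearly independent over $\QQ$ in $\RR/\Lambda$.

\begin{lemma}\label{general}
Let $\sigma$ be independent in $B$, let $P$ be a general divisor on $\sigma$, and let $f\in R(P)$. Let $\tau$ be the set of edges whose interior contains a chip of $\calD_f-P$. Then $\calD_f$ has at least $2|\sigma|+\rk_{B\setminus\sigma}(\tau)$ chips in the interiors of the edges of $B$.
\end{lemma}
\begin{proof}
On an edge $e$, the difference $f(0)-f(\ell_e)$ is congruent modulo $\Lambda$ to the sum of the positions of the chips of $\calD_f$ inside $e$. Summing along a cycle $z\in H_1(B\setminus\tau,\QQ)$ gives $\sum_{e\in\sigma}z_ep_e\in\Lambda$. Hence $z_e=0$ for all $e\in\sigma$. It follows that
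$$
\rk_B(\tau)=\rk_B(\sigma\cup\tau)=|\sigma|+\rk_{B\setminus\sigma}(\tau).
$$
The divisor $\calD_f-P$ has at least this many chips inside the edges of $B$, and $P$ contributes $|\sigma|$ more.
\end{proof}

We turn to finite graphs. The treewidth of a simple graph is invariant under subdivision, so we may write $\tw(\Gamma)$ for $\tw(G)$. We use only the following two of its properties; see \cite{HW} for a survey.
\begin{enumerate}
\item[(T1)] For any nonnegative weights on the vertices, there is a set of at most $\tw(G)+1$ vertices whose removal leaves no connected component with more than half of the total weight \cite{RS}.
\item[(T2)] There is a \emph{well-linked} set of $\tw(G)+1$ vertices, that is, a set in which any two subsets of the same size $m$ are joined by $m$ vertex-disjoint paths \cite{Reed}.
\end{enumerate}

In a graph without bridges, mark the vertices of valence at least $3$, and also one vertex on each connected component that is a cycle. The marked vertices cut the edges into paths, possibly closed, which we call \emph{threads}. If the first Betti number is $\gamma$, there are at most $3\gamma$ threads.

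The last lemma of this section removes half of the cycles of a graph while keeping its cuts up to a constant factor. It uses the restricted invertibility theorem \cite{BT}, in the following form due to Spielman and Srivastava \cite[Theorem 2]{SS}. If $w_1,\ldots,w_m\in\RR^\gamma$ satisfy $\sum w_iw_i^T=I$, and $0<\epsilon<1$, then there is a set $J$ of $\lfloor\epsilon^2\gamma\rfloor$ indices such that, for all real $x_i$,
$$
\Big\|\sum_{i\in J}x_iw_i\Big\|^2\geq(1-\epsilon)^2\frac{\gamma}{m}\sum_{i\in J}x_i^2.
$$

\begin{lemma}\label{sparse}
Every finite graph $F$ has a spanning subgraph $H$ with $b_1(H)=\lceil b_1(F)/2\rceil$ and the following property. For every set $T$ of edges of $F$, there is a set $T'$ of at most $36|T|$ edges such that any two vertices connected in $F\setminus T'$ are connected in $H\setminus T$.
\end{lemma}
\begin{proof}
We may assume that $\gamma=b_1(F)>0$. Delete the bridges of $F$ and replace every thread by a single edge. The resulting graph $\bar F$ has $m\leq 3\gamma$ edges. Orient them, and let $w_e$ be the orthogonal projection of the basis vector $e\in\RR^m$ to the cycle space of $\bar F$. Restricted invertibility with $\epsilon=1/\sqrt2$ gives a set $\bar\sigma$ of $\lfloor\gamma/2\rfloor$ edges such that
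$$
\Big\|\sum_{e\in\bar\sigma}x_ew_e\Big\|^2\geq\frac1{35}\sum_{e\in\bar\sigma}x_e^2.
$$
Let $\sigma$ consist of one edge of $F$ from each thread in $\bar\sigma$, and put $H=F\setminus\sigma$. The vectors $w_e$ for $e\in\bar\sigma$ are linearly independent, so $b_1(H)=\lceil\gamma/2\rceil$.

The signed indicator vector $x$ of a cut of $\bar F$ is orthogonal to the cycle space, so $\sum x_ew_e=0$. Therefore
$$
\frac1{35}\sum_{e\in\bar\sigma}x_e^2\leq\Big\|\sum_{e\notin\bar\sigma}x_ew_e\Big\|^2\leq\sum_{e\notin\bar\sigma}x_e^2.
$$
Let $\bar T$ be the set of threads that contain an edge of $T$. Sum the last inequality over the cuts defined by the connected components of $\bar F\setminus(\bar\sigma\cup\bar T)$. We find that at most $35|\bar T\setminus\bar\sigma|$ edges of $\bar\sigma$ join different components. If a thread in $\bar\sigma\setminus\bar T$ has both ends in the same component, then the ends of the corresponding edge of $\sigma$ are connected in $H\setminus T$. So at most $35|T|$ edges of $\sigma$ have ends that are not connected in $H\setminus T$. Add these edges to $T$ to obtain $T'$.
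\end{proof}

\section{Metrized complexes of given Clifford index}\label{sec:proof}
Let $\calD$ have degree $2r+c$ and rank $r$, with $0<r<g-1-c$. Then $c\geq0$ by Clifford's inequality \cite{AB}. By Riemann--Roch, $\calK-\calD$ has rank $r'=g-1-c-r>0$ and degree $2r'+c$. After replacing $\calD$ by $\calK-\calD$ if necessary, we may therefore assume throughout this section that
\begin{equation}\label{standing}
\deg\calD=2r+c,\qquad r(\calD)\geq r,\qquad c\geq0,\qquad 0<r\leq g/2.
\end{equation}
Subtracting $r-1$ points from $\calD$ shows that
\begin{equation}\label{trivial}
\gon(\calC)\leq r+c+1.
\end{equation}

\subsection{Constructing a divisor of rank one}
Put $k=\tw(\Gamma)+1$. For a subgraph $B$, not necessarily connected, write $g(B)=b_1(B)+\sum_{v\in B}g_v$.

\begin{lemma}\label{separator}
After subdividing $G$, there are a nonempty set $\Sigma$ of at most $k$ vertices and a partition of $\Gamma\setminus\Sigma$ into open sets $N_1,N_2,N_3$, possibly empty, such that $g(\Gamma\setminus N_i)\geq g/2-k$ for each $i$.
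\end{lemma}
\begin{proof}
Fix a spanning tree $T$, and subdivide every edge outside $T$ at its midpoint. Give weight $1$ to each midpoint and weight $g_v$ to each old vertex, so that the total weight is $g$. Choose $\Sigma$ by (T1). It is nonempty because $g>0$. Put each connected component of $\Gamma\setminus\Sigma$ in a group of its own, and merge the two lightest groups for as long as there are at least four. This produces sets $N_1,N_2,N_3$ of weight at most $g/2$.

Let $B=\Gamma\setminus N_i$. Suppose that $B$ contains $m$ midpoints, of which $k_0$ lie in $\Sigma$. Either $T\subseteq B$, or every connected component of the forest $T\cap B$ contains an old vertex that lies in $\Sigma$. So this forest has at most $\max(1,k-k_0)$ connected components. The $m-k_0$ subdivided edges with midpoints in $B\setminus\Sigma$ lie entirely in $B$. Adding them to the forest shows that $b_1(B)\geq(m-k_0)-(k-k_0)=m-k$. The weight of $B$ is at least $g/2$, and the lemma follows.
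\end{proof}

The next proposition shows that one of these pieces can be covered by a few chips, without moving anything in the other pieces.

\begin{proposition}\label{sweep}
Let $\Sigma$ be a nonempty set of at most $k$ vertices, and let $N$ be a union of connected components of $\Gamma\setminus\Sigma$. Suppose that $B=\Gamma\setminus N$ satisfies $g(B)\geq r-k\geq0$. Then there are a divisor $\calR$ supported over $N$ with nonnegative local ranks, and positive integers $m_v$ for $v\in\Sigma$, such that
$$
\deg\calR+\sum_{v\in\Sigma}m_v\leq c+2k,
$$
and such that for every $y\in N$ there is a function $\varphi$ with the following properties:
\begin{enumerate}
\item $\varphi$ vanishes on $B$.
\item The local rank of $\calR+\dv(\varphi)$ is nonnegative at every point of $N$, and positive at $y$.
\item For $v\in\Sigma$, the part of $-\dv(\varphi)$ on $C_v$ is effective of degree at most $m_v$.
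\end{enumerate}
\end{proposition}
\begin{proof}
Choose a set $\sigma$ that is independent in $B$, and integers $0\leq a_v\leq g_v$ for the vertices of $B$, with $|\sigma|+\sum a_v=r-k$. Let $P$ be a general divisor on $\sigma$, and let $E=P+\sum a_vv$. By Lemma \ref{localRank}, any $k$ of the sets $R(E+y)$, for $y\in N\cup\Sigma$, have a common element. Their restrictions to $\Sigma$ satisfy the hypotheses of Lemma \ref{Helly}, by Lemma \ref{convex}. So there are functions $f_y\in R(E+y)$, one for each $y\in N\cup\Sigma$, that all agree on $\Sigma$.

For each tangent direction at each point of $\Sigma$, pick an $f_y$ whose outgoing slope in that direction is largest, and let $f$ be the maximum of these finitely many functions. Then $f\in R(E)$. It agrees with every $f_y$ on $\Sigma$, and its outgoing slopes there are at least those of every $f_y$. Let $\calR$ be the part of $\calD_f$ over $N$, and for $v\in\Sigma$ put $m_v=d_v(f)-2a_v$. These integers are positive, because
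$$
d_v(f)\geq d_v(f_v)\geq\gon_{a_v+1}(C_v)>\gon_{a_v}(C_v)\geq 2a_v.
$$
By Lemma \ref{general}, $\calD_f$ has at least $2|\sigma|$ chips inside the edges of $B$. By \eqref{curveClifford}, it has degree at least $2a_v$ over each vertex $v$ of $B$. Therefore
$$
2r+c\geq\deg\calR+\sum_{v\in\Sigma}m_v+2(r-k),
$$
which is the required bound.

Given $y\in N$, let $\varphi$ be $f_y-f$ on $N$ and $0$ on $B$. It is continuous, since the boundary of $N$ lies in $\Sigma$. Over $N$, the divisor $\calR+\dv(\varphi)$ coincides with $\calD_{f_y}$, which gives (2). At $v\in\Sigma$, all outgoing slopes of $f-f_y$ are nonnegative, and their sum is $d_v(f)-d_v(f_y)\leq d_v(f)-2a_v=m_v$. The part of $-\dv(\varphi)$ on $C_v$ records those slopes that point into $N$, which gives (3).
\end{proof}

\begin{theorem}\label{gonTw}
Suppose that a metrized complex $\calC$ of genus $g$ has a divisor of degree $2r+c$ and rank $r$, where $0<r<g-1-c$, and let $k=\tw(\Gamma)+1$. Then $\gon(\calC)\leq 8c+13k$. If $\calC$ is a metric graph, then $\gon(\calC)\leq3c+6k$.
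\end{theorem}
\begin{proof}
We may assume \eqref{standing}, and by \eqref{trivial} we may assume that $r\geq k$. Apply Proposition \ref{sweep} to the three sets $N_i$ of Lemma \ref{separator}. We obtain divisors $\calR_1,\calR_2,\calR_3$, and three integers at each $v\in\Sigma$. Let $m_v$ be the largest of the three, so that
\begin{equation}\label{budget}
\sum_i\deg\calR_i+\sum_{v\in\Sigma}m_v\leq 3c+6k.
\end{equation}
For $v\in\Sigma$, choose a divisor $L_v$ on $C_v$ of rank $m_v$ and degree $\gon_{m_v}(C_v)$. Set
$$
\calA=\calR_1+\calR_2+\calR_3+\sum_{v\in\Sigma}L_v.
$$
All local ranks of $\calA$ are nonnegative, and those at $\Sigma$ are positive. For $y\in N_i$, let $\varphi$ be the function given by the proposition. Adding $\dv(\varphi)$ to $\calA$ changes nothing over the other two pieces, and it subtracts at most $m_v$ points from $L_v$. So all local ranks of $\calA+\dv(\varphi)$ are nonnegative, and the one at $y$ is positive. By Lemma \ref{localRank}, $\calA$ has positive rank. For a metric graph $\deg L_v=m_v$, and \eqref{budget} finishes the proof.

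In general we must bound the degrees of the $L_v$. By \eqref{trivial}, we may now assume that $r\geq 3c+6k$, and hence that $r\geq\sum m_v$. Choose a set $\sigma$ that is independent in $G$ and integers $0\leq a_v\leq\lceil g_v/2\rceil$, such that
$$
|\sigma|+\sum_v a_v=r\qquad\text{and}\qquad a_v\geq\min(m_v,\lceil g_v/2\rceil)\text{ for }v\in\Sigma.
$$
This is possible, because the smallest permitted value of $|\sigma|+\sum a_v$ is at most $\sum m_v$, and the largest is at least $g/2$. Put $c_v=\gon_{a_v}(C_v)-2a_v\geq0$. Let $P$ be a general divisor on $\sigma$, and count the chips of $\calD_f$ for some $f\in R(P+\sum a_vv)$. Lemma \ref{general} gives
$$
2r+c\geq2|\sigma|+\sum_v(2a_v+c_v),
$$
so $\sum c_v\leq c$. For $v\in\Sigma$, either $m_v\leq a_v$ or $a_v=\lceil g_v/2\rceil$. In both cases Lemma \ref{curves} of the appendix gives $\deg L_v\leq 2m_v+2c_v+1$. Together with \eqref{budget}, this yields
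$$
\deg\calA\leq 2(3c+6k)+2c+k=8c+13k.\qedhere
$$
\end{proof}

\subsection{The structure of the underlying graph}
We now bound the treewidth of $\Gamma$, and we first reduce to the case of metric graphs. As in \cite{AC}, let $\Gamma^\#$ be obtained from $\Gamma$ by attaching $g_v$ loops at each vertex $v$. Its genus is $g$, and $\tw(\Gamma^\#)\geq\tw(\Gamma)$.

The image of $\calD$ has rank at least $r$ on $\Gamma^\#$. Indeed, take an effective divisor of degree $r$ on $\Gamma^\#$, let $E$ be its retraction to $\Gamma$, and let $f\in R(E)$. By \eqref{curveClifford}, $d_v(f)\geq E(v)+\min(E(v),g_v)$. This is enough, because $a+1$ chips at $v$ can be moved to cover any $a$ points on a loop at $v$.

For the rest of this subsection we may therefore assume that $\calC=\Gamma$ is a metric graph satisfying \eqref{standing}.

\begin{definition}
A \emph{strict bramble} is a family of connected subgraphs of $G$, any two of which share a vertex. A function $f\in R(0)$ \emph{hits} a subset $B$ of $\Gamma$ if $\calD_f$ has a chip in $B$.
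\end{definition}

The next lemma says that hitting a whole bramble costs no more rank than hitting one point. For a single bramble, this is the idea behind the theorem of van Dobben de Bruyn and Gijswijt that gonality is at least treewidth \cite{DG}.

\begin{lemma}\label{brambles}
Let $1\leq\rho\leq r$, let $E$ be effective of degree $r-\rho$, and let $\calB_1,\ldots,\calB_\rho$ be strict brambles. Then some $f\in R(E)$ hits every member of every $\calB_i$.
\end{lemma}
\begin{proof}
Let $B$ be a point or a connected subgraph, and let $f,f'\in R(0)$. We first observe:
\begin{equation}\label{hit}
\text{if $f$ hits $B$ and $f\geq f'$ somewhere on $B$, then $\max(f,f')$ hits $B$.}
\end{equation}
Indeed, if $f\geq f'$ on all of $B$, then $d_x(\max(f,f'))\geq d_x(f)$ for all $x\in B$. Otherwise there is a point $x\in B$ where $f=f'$ and where $f'$ has the larger outgoing slope in some direction. Then $d_x(\max(f,f'))>d_x(f)\geq0$. It follows from \eqref{hit} that the functions hitting $B$ form a convex set.

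Now let $U\subseteq R(0)$ be convex, and suppose that every point of $\Gamma$ is hit by some element of $U$. We claim that, for any strict bramble $\calB$, some element of $U$ hits all members of $\calB$. Choose $f\in U$ that hits as many members as possible, and suppose that it misses $B_0$. Choose $f'\in U$ that hits $B_0$, and add a constant to it so that the maximum of $f'-f$ on $B_0$ is $0$. Every member of $\calB$ meets $B_0$, where $f\geq f'$. By \eqref{hit}, $\max(f,f')$ hits all the members that $f$ hits. By \eqref{hit} with the roles exchanged, it also hits $B_0$. This contradiction proves the claim.

Finally, we show by induction on $j$ that for all points $y_{j+1},\ldots,y_\rho$, some $f\in R(E)$ hits these points and all members of $\calB_1,\ldots,\calB_j$. For $j=0$ this follows from Lemma \ref{localRank}. To pass from $j-1$ to $j$, apply the claim to $\calB_j$ and to the convex set of those $f\in R(E)$ that hit $y_{j+1},\ldots,y_\rho$ and all members of $\calB_1,\ldots,\calB_{j-1}$.
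\end{proof}

\begin{lemma}\label{hittingSet}
Let $H$ be a subgraph of $G$ with $b_1(H)\leq g-r$, and let $1\leq\rho\leq r$. For any $\rho$ strict brambles whose members lie in $H$, there is a set of at most $7(c+2\rho)$ vertices that meets all their members.
\end{lemma}
\begin{proof}
Let $J$ be obtained from $H$ by deleting the bridges. Contracting the connected components of $J$ turns $H$ into a forest, and turns the members of a bramble into pairwise intersecting subtrees. These have a common vertex, so all members meet one connected component $J_0$ of $J$. The retraction to $J_0$ that collapses the branches attached to it sends each member $B$ onto $B\cap J_0$. These intersections therefore form a strict bramble. So we may assume that all the brambles lie in $J$.

Extend a maximal forest of $H$ to a spanning tree of $G$. At least $r$ edges lie neither in this tree nor in $H$. Let $\sigma$ consist of $r-\rho$ of them, and let $P$ be a general divisor on $\sigma$. By Lemma \ref{brambles}, some $f\in R(P)$ hits all members of the brambles. Let $S$ be the set of vertices that carry a chip of $\calD_f$, and let $\tau$ be the set of edges of $J$ with a chip in their interior. Lemma \ref{general}, applied with $B=G$, gives
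$$
|S|+\rk_J(\tau)\leq(2r+c)-2(r-\rho)=c+2\rho.
$$

Contract all edges of $J$ outside $\tau$. The result is a bridgeless graph $J'$ with edge set $\tau$ and first Betti number $\rk_J(\tau)$. For the first and the last edge of each thread of $J'$, add one of its endpoints in $J$ to $S$. The enlarged set has at most $6(c+2\rho)$ vertices.

A member that avoids the enlarged set contains an edge of $\tau$, but no first or last edge of a thread. So its image in $J'$ is a path of positive length in the interior of a thread. For a fixed bramble these paths pairwise intersect, so they lie in one thread and have a common vertex. Each of them contains one of the two edges at that vertex. Hence two more vertices for each bramble suffice, and the total is at most $6(c+2\rho)+2\rho$.
\end{proof}

For subgraphs of bounded valence, the condition on the Betti number can be dropped.

\begin{proposition}\label{cut}
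Let $F$ be a subgraph of $G$ with all valences at most $\Delta$, and let $1\leq\rho\leq r$. Let $\mu_1,\ldots,\mu_\rho$ be probability measures on the vertices of $F$ that give each vertex mass at most $1/2$. Then one can delete at most $252\Delta(c+2\rho)$ edges from $F$ so that every connected component has mass at most $1/2$ for every $\mu_i$.
\end{proposition}
\begin{proof}
Let $H\subseteq F$ be given by Lemma \ref{sparse}. Then $b_1(H)\leq\lceil g/2\rceil\leq g-r$. For each $i$, the connected subgraphs of $H$ of $\mu_i$-mass greater than $1/2$ form a strict bramble. By Lemma \ref{hittingSet}, a set $S$ of at most $7(c+2\rho)$ vertices meets all of these subgraphs. Let $T$ be the set of edges of $F$ incident to $S$. A connected component of $H\setminus T$ is either a single vertex or is disjoint from $S$, so all its masses are at most $1/2$. Now delete from $F$ the set $T'$ of Lemma \ref{sparse}.
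\end{proof}

To treat arbitrary valences, we apply the proposition to a union of a bounded number of systems of disjoint paths. The systems are chosen by a variant of the cut-matching game \cite{KRV, KKOV}, which has been used to reduce valences at the price of logarithmic factors in the treewidth \cite{CC}. We avoid such factors by stopping after a fixed number of rounds and then separating many measures at once.

\begin{proposition}\label{treewidth}
Let $n=2^{134}(c+2)$. If $r\geq n$, then $\tw(\Gamma)+1<n$.
\end{proposition}
\begin{proof}
Suppose otherwise. By (T2), $G$ has a well-linked set $X$ of exactly $n$ vertices. Call a perfect matching of $X$ \emph{routed} if its pairs are joined by vertex-disjoint paths in $G$. For every bisection of $X$ into two equal halves, there is a routed matching between the halves.

Put $t=40$, and suppose that at most $t$ routed matchings are given. The union $F$ of $X$ and all the paths has valences at most $2t$, and each of its edges lies on at most $t$ of the paths. We count a pair once for each matching that contains it. Since $504t^2<2^{20}$, Proposition \ref{cut} has the following consequence.
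\begin{enumerate}
\item[($*$)] Given $\rho\leq n$ probability measures on $X$ with all atoms at most $1/2$, there is a partition of $X$ that separates at most $2^{20}(c+2\rho)$ matched pairs, and whose parts have mass at most $1/2$ for each of the measures.
\end{enumerate}

\emph{Step 1: choosing the matchings.} We claim that for any given family of at most $t$ routed matchings, some bisection of $X$ separates at most $2^{-50}n$ of their pairs. Start with the trivial partition. Whenever a part has more than $2^{-57}n$ elements, apply ($*$) to the uniform measure on that part, and use the result to split it into pieces of at most half its size. Splittings occur in at most $57$ generations, with at most $2^{57}$ in each. Altogether they separate at most $2^{63}\cdot2^{20}(c+2)=2^{-51}n$ pairs. List the elements of $X$ part by part, and cut the list in the middle. At most one part is divided, which separates at most $t\cdot2^{-57}n\leq2^{-51}n$ further pairs. This proves the claim.

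Define $M_1,\ldots,M_t$ inductively. Let the $j$th bisection be given by the claim for $M_1,\ldots,M_{j-1}$, and let $M_j$ be a routed matching between its halves.

\emph{Step 2: the measures.} View the $M_j$ as involutions of $X$. For $x\in X$ and $\alpha\in\{0,1\}^t$, write
$$
x^\alpha=M_1^{\alpha_1}M_2^{\alpha_2}\cdots M_t^{\alpha_t}x.
$$
Call $z\in X$ \emph{bad} if, for some $i<j$, the $j$th bisection separates $z$ from $M_iz$. There are at most $2t\cdot2^{-50}n$ bad points. Let $X_0$ be the set of those $x$ for which no $x^\alpha$ is bad. Each map $x\mapsto x^\alpha$ is a permutation, so
$$
|X\setminus X_0|\leq2^t\cdot2t\cdot2^{-50}n\leq n/2.
$$

For $x\in X_0$, the points $x^\alpha$ are distinct. Indeed, let $j$ be the largest index at which $\alpha$ and $\alpha'$ differ. Then $x^\alpha$ and $x^{\alpha'}$ arise from two points $z$ and $M_jz$, on opposite sides of the $j$th bisection, by applying involutions $M_i$ with $i<j$. No bad point is met on the way, so they remain on opposite sides. Let $\mu_x$ be the uniform measure on these $2^t$ points. For $s:X\to\{\pm1\}$, put
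$$
\bar s(x)=\sum_{z}\mu_x(z)s(z)=2^{-t}\sum_\alpha s(x^\alpha).
$$

\emph{Step 3: sampling.} Let $\rho=2^{-30}n$. We claim that there are $x_1,\ldots,x_\rho\in X_0$ such that, for every $s:X\to\{\pm1\}$,
\begin{equation}\label{sample}
\frac1{|X_0|}\sum_{x\in X_0}|\bar s(x)|-\frac1\rho\sum_{i=1}^\rho|\bar s(x_i)|\leq\frac18.
\end{equation}
Choose the $x_i$ independently and uniformly, and let $\varepsilon_i$ be independent uniform signs. By symmetrization, the expected maximum over $s$ of the left side is at most
$$
\frac2\rho\,\mathbb{E}\max_s\Big|\sum_i\varepsilon_i|\bar s(x_i)|\Big|.
$$
The contraction principle \cite[Theorem 4.12]{LT} gives $\mathbb{E}\max_{u\in U}\big|\sum\varepsilon_i|u_i|\big|\leq2\,\mathbb{E}\max_{u\in U}\big|\sum\varepsilon_iu_i\big|$ for every finite $U\subset\RR^\rho$. So the last quantity is at most
$$
\frac4\rho\,\mathbb{E}\Big\|\sum_i\varepsilon_i\mu_{x_i}\Big\|_1
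\leq\frac{4\sqrt n}{\rho}\Big(\mathbb{E}\Big\|\sum_i\varepsilon_i\mu_{x_i}\Big\|_2^2\Big)^{1/2}
=4\sqrt{\frac{n}{2^t\rho}}=\frac18.
$$
Hence some choice of the $x_i$ satisfies \eqref{sample} for all $s$.

\emph{Step 4: the contradiction.} Apply ($*$) to $M_1,\ldots,M_t$ and the measures $\mu_{x_1},\ldots,\mu_{x_\rho}$. Give the parts independent uniform signs, and let $s$ be the resulting function on $X$. The expectation of $\bar s(x_i)^2$ is the sum of the squares of the $\mu_{x_i}$-masses of the parts, which is at most $1/2$. So we may fix the signs in such a way that $\frac1\rho\sum|\bar s(x_i)|\leq1/\sqrt2<3/4$. By \eqref{sample}, the average of $|\bar s|$ over $X_0$ is at most $7/8$. Hence
$$
\sum_{x\in X_0}|\bar s(x)-s(x)|\geq\frac{|X_0|}8\geq\frac n{16}.
$$
On the other hand, the $M_j$ are permutations, so for every $\alpha$ the triangle inequality gives
$$
\sum_{x\in X}|s(x^\alpha)-s(x)|\leq\sum_{j=1}^t\sum_{x\in X}|s(M_jx)-s(x)|\leq4\cdot2^{20}(c+2\rho).
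$$
Here only the separated pairs contribute to the middle sum, and each contributes at most $4$. Averaging over $\alpha$, we obtain $n\leq2^{26}(c+2\rho)=2^{26}c+n/8$. This contradicts the choice of $n$.
\end{proof}

\subsection{The linear bound}
It remains to combine the two estimates.

\begin{theorem}\label{mainTheorem}
There is an absolute constant $A$ with the following property. If a metrized complex $\calC$ of genus $g$ has a divisor of degree $2r+c$ and rank $r$, where $0<r<g-1-c$, then $\calC$ has a divisor of rank $1$ and degree at most $Ac+2$.
\end{theorem}
\begin{proof}
For $c=0$ the statement is the main theorem of \cite{Len}. Let $c\geq1$, assume \eqref{standing}, and put $n=2^{134}(c+2)$. If $r<n$, then $\gon(\calC)\leq n+c$ by \eqref{trivial}. If $r\geq n$, then Proposition \ref{treewidth}, applied to $\Gamma^\#$, gives $\tw(\Gamma)+1<n$. Theorem \ref{gonTw} then gives $\gon(\calC)\leq8c+13n$. In both cases $\gon(\calC)\leq2^{140}c$. A divisor of positive rank and least degree has rank exactly $1$, so we may take $A=2^{140}$.
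\end{proof}

\appendix
\section{Divisors on the components}
We prove here the estimate for curves that was used in Theorem \ref{gonTw}. It is an instance of the classical argument for Clifford's theorem, which intersects a special divisor with a residual one \cite[Chapter III]{ACGH}. The proof works in every characteristic.

\begin{lemma}\label{curves}
Let $C$ be a smooth curve of genus $\gamma$, let $0\leq a\leq\lceil\gamma/2\rceil$, and write $\gon_a(C)=2a+\delta$. Then
$$
\gon_m(C)\leq2m+2\delta+1
$$
for $0\leq m\leq a$. If $a=\lceil\gamma/2\rceil$, this holds for all $m\geq0$.
\end{lemma}
\begin{proof}
We have $\delta\geq0$ by \eqref{curveClifford}. Let $L$ have degree $2a+\delta$ and rank $a$. Then $K-L$ has rank $a'=\gamma-1-a-\delta\geq a-\delta-2$ and degree $2a'+\delta$.

Suppose first that $m\leq a$, and put $j=m+\delta$. If $a\leq j+1$, subtracting $a-m$ points from $L$ gives the bound. Otherwise $a'\geq m$, and if moreover $a'\leq j$, we subtract $a'-m$ points from $K-L$. So we may assume that $a,a'>j$.

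Let $P$ be a general effective divisor of degree $j$, so that $r(K-P)=\gamma-1-j$. Let $Z$ be the fixed part of $|L-P|$. Choose $D'\in|K-L|$ containing $P$. Then choose $D=P+Z+M\in|L|$, with $M$ effective and disjoint from $D'$. The divisor $F=\min(D,D')$ satisfies $P\leq F\leq P+Z$. Hence $r(L-F)=r(L-P)\geq a-j$, and \eqref{curveClifford} gives
$$
\deg F\leq2j+\delta.
$$
The spaces $H^0(D)$ and $H^0(D')$ lie in $H^0(D+D'-F)$, and their intersection is $H^0(F)$. Therefore
$$
r(F)+r(K-F)\geq a+a'=\gamma-1-\delta.
$$
Since $r(K-F)\leq\gamma-1-j$, this shows that $r(F)\geq m$. By Riemann--Roch, it also shows that $2r(F)\geq\deg F-\delta$. Subtracting $r(F)-m$ points from $F$, we get
$$
\gon_m(C)\leq\deg F-r(F)+m\leq\frac{\deg F+\delta}2+m\leq2m+2\delta.
$$

Now suppose that $m>a=\lceil\gamma/2\rceil$. Put $\delta'=2\delta+1$ and $m'=\gamma-1-m-\delta'$. If $m'<0$, then $\gon_m(C)\leq\gamma+m\leq2m+\delta'$. Otherwise $0\leq m'\leq a$, and the first part provides a divisor of degree $2m'+\delta'$ and rank at least $m'$. Its residual has degree $2m+\delta'$ and rank at least $m$.
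\end{proof}

\begin{thebibliography}{99}
\bibitem{AB} O. Amini and M. Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015).
\bibitem{AC} O. Amini and L. Caporaso, \emph{Riemann--Roch theory for weighted graphs and tropical curves}, Adv. Math. 240 (2013).
\bibitem{ACGH} E. Arbarello, M. Cornalba, P. Griffiths and J. Harris, \emph{Geometry of algebraic curves, Vol. I}, Springer, 1985.
\bibitem{BN} M. Baker and S. Norine, \emph{Riemann--Roch and Abel--Jacobi theory on a finite graph}, Adv. Math. 215 (2007).
\bibitem{BT} J. Bourgain and L. Tzafriri, \emph{Invertibility of ``large'' submatrices with applications to the geometry of Banach spaces and harmonic analysis}, Israel J. Math. 57 (1987).
\bibitem{CZ} G. Capobianco and A. Zheng, \emph{A tropical version of Martens' theorem for metric graphs}, arXiv:2512.13208.
\bibitem{CC} C. Chekuri and J. Chuzhoy, \emph{Degree-3 treewidth sparsifiers}, Proceedings of SODA, 2015.
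\bibitem{Cop1} M. Coppens, \emph{Clifford's theorem for graphs}, Adv. Geom. 16 (2016).
\bibitem{Cop2} M. Coppens, \emph{Free divisors on metric graphs}, arXiv:1410.3114.
\bibitem{Cop3} M. Coppens, \emph{The relation between the gonality and the Clifford index of a chain of cycles}, arXiv:2403.17872.
\bibitem{CM} M. Coppens and G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991).
\bibitem{DG} J. van Dobben de Bruyn and D. Gijswijt, \emph{Treewidth is a lower bound on graph gonality}, Algebr. Comb. 3 (2020).
\bibitem{FJKO} A. Fessler, D. Jensen, E. Kelsey and N. Owen, \emph{On the semigroup of graph gonality sequences}, arXiv:2306.11118.
\bibitem{GM} S. Gaubert and F. Meunier, \emph{Carath\'eodory, Helly and the others in the max-plus world}, Discrete Comput. Geom. 43 (2010).
\bibitem{HMY} C. Haase, G. Musiker and J. Yu, \emph{Linear systems on tropical curves}, Math. Z. 270 (2012).
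\bibitem{HW} D. Harvey and D. Wood, \emph{Parameters tied to treewidth}, J. Graph Theory 84 (2017).
\bibitem{KKOV} R. Khandekar, S. Khot, L. Orecchia and N. Vishnoi, \emph{On a cut-matching game for the sparsest cut problem}, technical report, UC Berkeley, 2007.
\bibitem{KRV} R. Khandekar, S. Rao and U. Vazirani, \emph{Graph partitioning using single commodity flows}, J. ACM 56 (2009).
\bibitem{LT} M. Ledoux and M. Talagrand, \emph{Probability in Banach spaces}, Springer, 1991.
\bibitem{Len} Y. Len, \emph{Hyperelliptic graphs and metrized complexes}, Forum Math. Sigma 5 (2017), arXiv:1601.01968.
\bibitem{Reed} B. Reed, \emph{Tree width and tangles: a new connectivity measure and some applications}, Surveys in Combinatorics, Cambridge Univ. Press, 1997.
\bibitem{RS} N. Robertson and P. Seymour, \emph{Graph minors II. Algorithmic aspects of tree-width}, J. Algorithms 7 (1986).
\bibitem{SS} D. Spielman and N. Srivastava, \emph{An elementary proof of the restricted invertibility theorem}, Israel J. Math. 190 (2012), arXiv:0911.1114.
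\end{thebibliography}
\end{document}
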